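\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{con}[thm]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\supp}{supp}
\newcommand{\lMod}[1]{{}_{#1}\mathrm{Mod}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
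\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{S\langle #1\rangle}

\begin{document}

\title[Completeness in relative $Q$-shaped homological algebra]{Completeness in relative $Q$-shaped homological algebra\\ and the weak Vop\v{e}nka principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slaftsos and Vit\'oria attach an exact model structure to a class of Gorenstein projective objects, provided that a certain cotorsion pair is complete. We determine when this hypothesis can be dropped. For locally presentable exact categories with enough projectives and injectives, it is redundant if and only if the weak Vop\v{e}nka principle holds. For $Q$-shaped modules we give an answer ring by ring: if the shape is non-trivial, then all the relative $Q$-shaped model structures over a ring $A$ exist if and only if $A$ is left pure semisimple or the weak Vop\v{e}nka principle holds. The same dichotomy governs the relative model structures of Christensen and Hovey on unbounded complexes. With no set-theoretic assumption, we construct the $Q$-shaped projective model structure of every exact structure on $\lMod{A}$ that has enough projectives and exact countable coproducts.
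\end{abstract}

\maketitle

\section{Introduction}

Given a class $\sT$ of modules over a ring $A$, call a complex $X$ \textbf{$\sT$-acyclic} if $\Hom_A(T,X)$ is acyclic for all $T$ in $\sT$. Annihilating these complexes produces the derived category when $\sT=\{A\}$, the pure derived category when $\sT$ consists of the finitely presented modules, and the homotopy category when $\sT$ contains every module. Christensen and Hovey \cite[Thm.~2.2]{CH} obtain such categories from model structures, for projective classes that come from a suitable adjunction or satisfy a smallness condition.

Holm and J{\o}rgensen \cite{HJ} extended the derived category in another direction, replacing complexes by the category $\lMod{Q,A}$ of representations of a suitable small category $Q$. Slaftsos and Vit\'oria \cite{SV} combine the two directions as follows.
\begin{itemize}
\item A class $\sG$ of Gorenstein projective objects in an exact category determines a cotorsion pair $(\cC_\sG,\cW_\sG)$. Their main theorem turns this pair into an exact model structure, \emph{if it is complete}.
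\item Let $\sE$ be an exact structure on $\lMod{A}$ with enough projectives and exact coproducts, and let $\sT$ be a class of $\sE$-projectives. The stalk representations on $\sT$ generate a cotorsion pair $(\cC(\sT),\cW(\sT))$ for the objectwise exact structure ${}_Q\sE$ on $\lMod{Q,A}$. Again, it gives a model structure if it is complete.
\item They verify completeness for sets of generators in efficient exact categories, and for the class of all modules in the split exact structure.
\end{itemize}
Yang and Fu \cite{YF} have since treated the exact structures given by admissible balanced pairs of finite dimension.

In this paper we ask whether completeness has to be assumed at all. The answer involves the weak Vop\v{e}nka principle (WVP), a large cardinal axiom which fails in G\"odel's constructible universe and which Wilson \cite{W2} proved equivalent to the statement that the class of ordinals is Woodin.

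\begin{thmA}
Let $\cE$ be a locally presentable exact category with enough projectives and let $\sG$ be a class of Gorenstein projective objects. Assume that $\sG$ is a set or that \textup{WVP} holds. Then $(\cC_\sG,\cW_\sG)$ is complete if and only if $\cW_\sG$ is cogenerating. In particular, it is complete if $\cE$ has enough injectives.

Conversely, if $(\cC_\sG,\cW_\sG)$ is complete for every class $\sG$ in the efficient Frobenius category $\Ch(\Z)$, with the degreewise split exact structure, then \textup{WVP} holds.
\end{thmA}

For $Q$-shaped modules (see Setup~\ref{stp:Q}) the cogenerating condition is automatic, and neither efficiency nor exactness of coproducts is needed as a standing assumption.

\begin{thmB}
Let $\sE$ be an exact structure on $\lMod{A}$ with enough projectives and let $\sT$ be a class of $\sE$-projectives. The cotorsion pair $(\cC(\sT),\cW(\sT))$ is complete in each of the following cases:
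\begin{itemize}
\item[(a)] $\sT$ is a set;
\item[(b)] $\sT$ consists of all $\sE$-projectives, and countable coproducts are exact for $\sE$;
\item[(c)] $A$ is left pure semisimple;
\item[(d)] \textup{WVP} holds.
\end{itemize}
Whenever it is complete, $(\cC(\sT),\cW(\sT),\lMod{Q,A})$ is a hereditary Hovey triple, and all the conclusions of \cite[Thm.~5.2]{SV} hold.
\end{thmB}

Case (b) places no bound on the size of the projectives. It shows that the completeness condition in \cite[Setup~6.6]{SV} follows from the other conditions there, and it covers admissible balanced pairs of any dimension. Our main result says that (c) and (d) together are optimal, for every ring and every non-trivial shape.

\begin{thmC}
Assume that the base ring $\Bbbk$ is a domain and that the pseudo-radical of $Q$ is non-zero. The following conditions on a $\Bbbk$-algebra $A$ are equivalent:
\begin{itemize}
\item[(i)] $(\cC(\sT),\cW(\sT))$ is complete for every exact structure $\sE$ on $\lMod{A}$ with enough projectives and every class $\sT$ of $\sE$-projectives;
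\item[(ii)] it is complete for the split exact structure and every class $\sT$ of modules;
\item[(iii)] it is complete for every $\sE$ with enough projectives, when $\sT$ consists of all $\sE$-projectives;
\item[(iv)] $A$ is left pure semisimple or \textup{WVP} holds.
\end{itemize}
\end{thmC}

Thus the condition on coproducts in Theorem~B(b) cannot be removed without large cardinals. To our knowledge the dichotomy is new already for complexes.

\begin{corD}
The Christensen--Hovey relative model structure on $\Ch(A)$ exists for every projective class containing $A$ if and only if $A$ is left pure semisimple or \textup{WVP} holds.
\end{corD}

The positive results adapt known methods. That WVP produces preenvelopes is due to Ad\'amek and Rosick\'y \cite{AR2}, combined with a theorem of Wilson \cite{W1}. The passage from preenvelopes to adjoints is due to Neeman \cite[Prop.~1.4]{Nee}, and for Frobenius categories it appears in terms of cotorsion pairs in \cite[\S5]{CCS}. Theorem~B(b) uses Krause's idea of perfect generation \cite{Kr}.

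The closest earlier equivalences with WVP are those of Prze\'zdziecki \cite{Prz} and of Casacuberta and Guti\'errez \cite{CG}. They concern localisation at arbitrary classes of morphisms of abelian groups, spaces or spectra. Our classes are far more special, being thick and defined by stalks on a precovering class of modules over a prescribed ring, so the converse needs a different construction. We do not decide whether WVP is necessary in Theorem~A when $\cE$ is restricted to module categories with their abelian exact structure, and we do not treat the injective model structures of \cite{SV}.

\subsection*{Notation and conventions}
We work in G\"odel--Bernays set theory with choice for sets; in ZFC, statements about all classes are to be read as schemes. Modules are left modules, complexes are cohomological, and unadorned tensor products are over $\Z$. Factorisations in model categories need not be functorial. Orthogonals are taken with respect to $\Ext^1$. A \textbf{$\cW$-preenvelope} of $X$ is a morphism from $X$ to an object of $\cW$ through which all such morphisms factor, and $\cW$ is \textbf{preenveloping} if every object has one. Precovers are dual. We call $\cW$ \textbf{cogenerating} if every object admits an inflation into an object of $\cW$. The class of $\sT$-acyclic complexes is denoted by $\Ac(\sT)$.

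\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:abstract} proves the first half of Theorem~A. Section~\ref{sec:Q} proves Theorem~B and reduces the converse statements to complexes. Section~\ref{sec:embedding} shows how to represent any functor category inside $\lMod{A}$ when $A$ is not pure semisimple. Section~\ref{sec:counter} uses this to build a projective class without a model structure, and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cotorsion pairs from Gorenstein projective objects}
Let $\cE$ be a weakly idempotent complete exact category with enough projectives, and let $\sG$ be a class of Gorenstein projective objects. For $G$ in $\sG$, write $\sigma^nG=Z^nP$, where $P$ is a totally acyclic complex of projectives with $Z^0P=G$. Then
\begin{equation}\label{eq:ext}
\Ext^i_\cE(\sigma^nG,X)\cong H^{i-n+1}\Hom_\cE(P,X)\qquad(i>0,\ n\in\Z).
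\end{equation}
The cotorsion pair generated by all the objects $\sigma^nG$ is denoted by $(\cC_\sG,\cW_\sG)$.

\begin{thm}[{\cite[Prop.~3.3 and Thm.~3.4]{SV}}]\label{thm:SV}
The class $\cW_\sG$ is thick and contains the projectives. If $(\cC_\sG,\cW_\sG)$ is complete, then $(\cC_\sG,\cW_\sG,\cE)$ is a hereditary Hovey triple. Its weak equivalences are the morphisms inverted by all the functors \eqref{eq:ext}. The category $\cC_\sG$ is then Frobenius, with the projectives of $\cE$ as projective-injectives, and its stable category is the homotopy category.
\end{thm}

\subsection{\texorpdfstring{$Q$}{Q}-shaped modules}

\begin{stp}[{\cite[Setup~4.1]{SV}}]\label{stp:Q}
The ring $\Bbbk$ is commutative, noetherian and hereditary, and $A$ is a $\Bbbk$-algebra. The small $\Bbbk$-linear category $Q$ has finitely generated projective Hom-modules, is locally bounded, and has a Serre functor and the strong retraction property. Its pseudo-radical $\mathfrak r$ is nilpotent.
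\end{stp}

Put $\st q=Q(q,-)/\mathfrak r(q,-)$ and $S_q(M)=\st q\otimes_\Bbbk M$. By definition, $(\cC(\sT),\cW(\sT))$ is the cotorsion pair generated by $\sG(\sT)=\{S_q(T)\mid q\in Q,\ T\in\sT\}$.

By \cite[Con.~4.20 and Rem.~4.22]{SV}, there is a totally acyclic complex $\bT_q$ of finitely generated projectives in $\lMod{Q}=\lMod{Q,\Bbbk}$ with $Z^0\bT_q=\st q$, spliced from objectwise split sequences. We set
\[
\bR_q=\Hom_Q(\bT_q,-)\colon\lMod{Q,A}\longrightarrow\Ch(A).
\]
In each degree, $\bR_q$ is a summand of a finite sum of evaluation functors. Hence it preserves colimits and takes objectwise split sequences to degreewise split ones. We need the following case of \cite[Thm.~5.2 and Ex.~5.4]{SV}, which goes back to \cite[Thms.~7.1 and 7.2]{HJ}.

\begin{thm}\label{thm:HJ}
For $X$ in $\lMod{Q}$, all $\bR_qX$ are acyclic if and only if $\Ext^1_Q(\st q,X)=0$ for all $q$. For a morphism $f$ in $\lMod{Q}$, all $\bR_qf$ are quasi-isomorphisms if and only if $\Ext^i_Q(\st q,f)$ is invertible for $i=1,2$ and all $q$.
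\end{thm}

\subsection{The weak Vop\v{e}nka principle}
A graph is a set with a binary relation. WVP states that $\mathrm{Ord}^{\mathrm{op}}$ admits no full embedding into the category of graphs. If it fails, there are therefore graphs $\Gamma_\alpha$, indexed by the ordinals, such that
\begin{equation}\label{eq:graphs}
\text{there is a homomorphism }\Gamma_\gamma\to\Gamma_\alpha\quad\Longleftrightarrow\quad\gamma\geqslant\alpha.
\end{equation}
Wilson \cite{W1} proved that WVP excludes every sequence with property \eqref{eq:graphs}. Together with \cite[Thm.~I.9 and Rem.~I.10]{AR2}, or \cite[Prop.~2.1]{CG}, this gives the following.

\begin{thm}\label{thm:WVP}
Under \textup{WVP}, every class of objects closed under products in a locally presentable category is preenveloping.
\end{thm}

\subsection{Pure semisimple rings}\label{sub:pss}
The ring $A$ is \textbf{left pure semisimple} if every module is a direct sum of finitely generated ones. This holds if and only if every module has the descending chain condition on pp-definable subgroups \cite[\S4.5.1]{Pre}. All we use about a pp-formula $\varphi$ in one free variable is that $M\mapsto\varphi(M)$ is a subfunctor of the forgetful functor to abelian groups which commutes with products and direct sums.

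\section{Complete cotorsion pairs from preenvelopes}\label{sec:abstract}

We first carry Neeman's argument over to exact categories that need not be Frobenius.

\begin{prp}\label{prp:criterion}
Let $\cE$ be a weakly idempotent complete exact category with enough projectives and with countable coproducts, not necessarily exact. For a class $\sG$ of Gorenstein projective objects, $(\cC_\sG,\cW_\sG)$ is complete if and only if $\cW_\sG$ is cogenerating and preenveloping.
\end{prp}

\begin{proof}
Necessity is clear. For sufficiency write $\cW=\cW_\sG$, and let $\underline\cE$ be the quotient of $\cE$ by the morphisms factoring through projectives. It inherits countable coproducts. A retraction $Y\to Z$ in $\underline\cE$ is represented by a retraction $Y\oplus P\to Z$ in $\cE$ with $P$ projective, so $\underline\cE$ is weakly idempotent complete. By Freyd's theorem \cite[Rem.~7.3]{Bu}, idempotents split in $\underline\cE$. Since $\cW$ is cogenerating, every $\cW$-preenvelope is an inflation \cite[Prop.~7.6]{Bu}.

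Take a preenvelope $f\colon X\to W$. Let $u\colon W\to W_1$ be its cokernel followed by a preenvelope. Then $uf=0$, and every $h\colon W\to W'$ with $W'$ in $\cW$ and $hf=0$ factors through $u$. This remains true in $\underline\cE$, because morphisms from $X$ to projectives extend along $f$.

Choose a deflation $P\to W_1$ with $P$ projective. The kernel $W_2$ of the deflation $W\oplus P\to W_1$ lies in $\cW$. The projection $v\colon W_2\to W$ satisfies $uv=0$ in $\underline\cE$, and $f$ factors through $v$. As $f$ is a preenvelope, $f=vtf$ for some $t\colon W\to W_2$. Put $e=vt$. In $\underline\cE$ we have $ue=0$, and thus
\[
hf=0\ \Longrightarrow\ he=0\qquad\text{for all }h\colon W\to W'\text{ with }W'\in\cW.
\]
Taking $h=1-e$ shows that $e$ is idempotent in $\underline\cE$. Split it as $e=ir$, with $r\colon W\to W_0$ and $ri=1$. The object $W_0$ is a summand of the sum of $W$ and a projective, so it lies in $\cW$. Put $f_0=rf$. The difference $f-if_0$ factors through a projective. After adding that projective to $W_0$, we may assume that $f$ factors through $f_0$ in $\cE$. Then $f_0$ is a preenvelope, and by the displayed implication every endomorphism of $W_0$ annihilating $f_0$ factors through a projective.

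Let $Y$ be the cokernel of $f_0$ and let $W'$ be in $\cW$. Since $f_0$ is a preenvelope, $\Ext^1(Y,W')\to\Ext^1(W_0,W')$ is injective. Let $W'\rightarrowtail E\overset{p}{\twoheadrightarrow}W_0$ represent a class in its image. Then $f_0$ lifts along $p$. As $E$ lies in $\cW$, the lift has the form $sf_0$. Now $1-ps$ annihilates $f_0$, so it factors through a projective and hence through $p$. Thus $p$ splits, and $\Ext^1(Y,W')=0$. We have found special preenvelopes, and Salce's argument \cite[Rem.~2.1]{SV} gives special precovers.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~A]
The class $\cW_\sG$ consists of the objects that are injective with respect to the inflations $Z^nP\to P^n$, where $P$ runs through totally acyclic complexes for the objects of $\sG$. In particular, it is closed under products. It is preenveloping by the small object argument if $\sG$ is a set, and by Theorem~\ref{thm:WVP} under WVP. Apply Proposition~\ref{prp:criterion}, noting that $\cW_\sG$ contains the injectives.
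\end{proof}

\section{Completeness for objectwise exact structures}\label{sec:Q}

Throughout this section we are in Setup~\ref{stp:Q}, $\sE$ is an exact structure on $\lMod{A}$ with enough projectives, and $\sT$ is a class of $\sE$-projectives.

\subsection{Existence of the model structures}

\begin{prp}\label{prp:Q}
The class $\sG(\sT)$ consists of Gorenstein projective objects, and
\[
\cW(\sT)=\cW_{\sG(\sT)}=\{X\mid\bR_qX\in\Ac(\sT)\text{ for all }q\in Q\}.
\]
The pair $(\cC(\sT),\cW(\sT))$ is complete if and only if $\cW(\sT)$ is preenveloping, a condition independent of $\sE$. In that case the conclusions of Theorem~\ref{thm:SV} hold for $\sG(\sT)$, and $f$ is a weak equivalence if and only if $\Ext^i_Q(\st q,\Hom_A(T,f))$ is invertible for $i=1,2$, all $q$ in $Q$ and all $T$ in $\sT$.
\end{prp}

\begin{proof}
By \cite[Prop.~4.6(a)]{SV}, ${}_Q\sE$ has enough projectives, and these include the terms of $\bT_q\otimes_\Bbbk T$ for $T$ in $\sT$. This complex is objectwise contractible, so it is totally acyclic by \cite[Lem.~4.10]{SV}. Neither result assumes exact coproducts. Hence $S_q(T)$ is Gorenstein projective. There are natural isomorphisms
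\[
\Hom_{Q,A}(\bT_q\otimes_\Bbbk T,X)\cong\Hom_A(T,\bR_qX)\cong\bR_q\Hom_A(T,X).
\]
By \eqref{eq:ext}, they identify $\Ext^i(\sigma^nS_q(T),X)$ with $\Ext^i_Q(\sigma^n\st q,\Hom_A(T,X))$. Applying Theorem~\ref{thm:HJ} to $\Hom_A(T,X)$ and $\Hom_A(T,f)$ now gives the descriptions of $\cW(\sT)$ and of the weak equivalences.

Every $X$ has an objectwise split embedding into $X'=\prod_p\Hom_\Bbbk(Q(-,p),X(p))$, see \cite[\S4.1]{SV}. The complex $\bR_qX'\cong\prod_p\Hom_\Bbbk(\bT_q(p),X(p))$ is contractible. So $\cW(\sT)$ is cogenerating, and Proposition~\ref{prp:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The last assertion is contained in Proposition~\ref{prp:Q} and its proof. Cases (a) and (d) follow from the first half of Theorem~A. In case (c), $\Ac(\sT)$ does not change if we replace $\sT$ by a set of representatives of the finitely generated summands of its members, so (a) applies.

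(b): Given $X$, choose for all $q$ and $n$ a deflation from a projective
\[
T_{q,n}\twoheadrightarrow Z^n\bR_qX=\Hom_Q(Z^{1-n}\bT_q,X).
\]
It corresponds to a morphism $Z^{1-n}\bT_q\otimes_\Bbbk T_{q,n}\to X$. Along these morphisms, push out the coproduct of the inclusions $Z^{1-n}\bT_q\otimes_\Bbbk T_{q,n}\to\bT_q^{1-n}\otimes_\Bbbk T_{q,n}$. We obtain an objectwise split monomorphism $X\to X^+$. Every morphism from $X$ to $\cW(\sT)$ extends to $X^+$, and each $T_{q,n}\to Z^n\bR_qX^+$ factors through the differential of $\bR_qX^+$.

Put $X_0=X$, $X_{k+1}=X_k^+$ and $X_\infty=\varinjlim X_k$. Morphisms from $X$ to $\cW(\sT)$ extend to $X_\infty$, so it remains to show that $X_\infty$ lies in $\cW(\sT)$. The telescope sequence
\[
0\longrightarrow\textstyle\bigoplus_kX_k\xrightarrow{\,1-s\,}\bigoplus_kX_k\longrightarrow X_\infty\longrightarrow0
\]
is objectwise split. By hypothesis, the coproduct over $k$ of the chosen deflations onto $Z^n\bR_qX_k$ is a deflation. Every morphism from a projective $T$ to $\bigoplus_kZ^n\bR_qX_k$ lifts along it. Therefore $s$ induces zero on the cohomology of $\Hom_A(T,\bR_q\bigoplus_kX_k)$, and $1-s$ induces the identity. It follows that $\Hom_A(T,\bR_qX_\infty)$ is acyclic.
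\end{proof}

\subsection{Reduction to complexes}

\begin{prp}\label{prp:reduction}
Assume that $\Bbbk$ is a domain and $\mathfrak r\neq0$. If $\cW(\sT)$ is preenveloping in $\lMod{Q,A}$, then $\Ac(\sT)$ is preenveloping in $\Ch(A)$.
\end{prp}

\begin{proof}
Choose $q$ with $\mathfrak r(q,-)\neq0$ and put $\bR=\bR_q$. This functor preserves colimits, so it has a right adjoint $\bJ$, given by $(\bJ Y)(p)=\Hom_{\Ch(\Bbbk)}(\bR Q(p,-),Y)$. Consequently
\begin{equation}\label{eq:RJ}
\bR_p\bJ Y\cong\Hom_{\Ch(\Bbbk)}(\bR\bT_p,Y).
\end{equation}
Each term of $\bR\bT_p$ is an acyclic complex of projective $\Bbbk$-modules, and is contractible since $\Bbbk$ is hereditary. So $\bR\bT_p$ is a complete resolution of $E_p=\bR\st p$ in the Frobenius category $\Ch(\Bbbk)$ with the degreewise split structure. The cohomology of \eqref{eq:RJ} thus consists of the homotopy classes of maps from shifts of $E_p$ to $Y$. These vanish when $Y$ is acyclic, because $E_p$ is a direct sum of bounded complexes of projectives. Since \eqref{eq:RJ} commutes with $\Hom_A(T,-)$, the functor $\bJ$ maps $\Ac(\sT)$ into $\cW(\sT)$. By adjunction, $\bR$ sends $\cW(\sT)$-preenvelopes to $\Ac(\sT)$-preenvelopes.

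We have $Z^1E_q=\operatorname{End}(\st q)=\Bbbk$, and we claim that it contains no non-zero boundary. A boundary $c\in\Bbbk$ factors through a projective, so it lifts to a morphism $\st q\to Q(q,-)$. This is an element $c+r$, with $r\in\mathfrak r(q,q)$, such that $y(c+r)=0$ for all $y$ in $\mathfrak r(q,-)$. Then $c^my=\pm yr^m=0$ for large $m$. Taking $y\neq0$ gives $c=0$, as the Hom-modules are torsion-free.

Since $E_q^1/Z^1E_q$ is projective, the stalk complex $\Bbbk$ in degree $1$ is a summand of $E_q$. Its complete resolution by the complexes $\Bbbk\xrightarrow{=}\Bbbk$ is therefore a homotopy retract of $\bR\bT_q$. Applying $\Hom_{\Ch(\Bbbk)}(-,Y)$ to that resolution gives a fixed shift of $Y$. By \eqref{eq:RJ}, every complex $Y'$ of $A$-modules is thus a homotopy retract of some $\bR X$. If $X\to W$ is a preenvelope, then so is $Y'\to\bR W\oplus\operatorname{Cone}(1_{Y'})$.
\end{proof}

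\section{Modules over rings that are not pure semisimple}\label{sec:embedding}

Let $\cR$ be the category of additive functors from a small preadditive category $\mathcal I$ to abelian groups. An object of $\cR$ is a \textbf{lattice} if all its values are free. This section proves the following result, which needs no large cardinal hypothesis.

\begin{thm}\label{thm:embedding}
Assume that $A$ is not left pure semisimple. There are a non-zero abelian group $C$, a colimit-preserving functor $\Phi\colon\cR\to\lMod{A}$ and, for all lattices $P$ and $P'$, additive maps
\[
\Hom_A(\Phi P,\Phi P')\longrightarrow\Hom_\cR(C\otimes P,C\otimes P'),\qquad h\longmapsto\overline h,
\]
which respect composition and satisfy $\overline{\Phi f}=1\otimes f$. Moreover, $A$ is a summand of $\Phi P$ for every non-zero lattice $P$.
\end{thm}

The idea of controlling homomorphisms modulo small ones through a chain of pp-formulas comes from Shelah's work on the Kaplansky test problems, see \cite{AGS}. We combine it with the classical encoding of operators by their graphs and with a variant of Chase's lemma \cite{Cha}.

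\begin{con}
By Subsection~\ref{sub:pss}, there are pp-formulas $\varphi_n$, each implied by the next, and a module $F$ with $\varphi_0(F)\supsetneq\varphi_1(F)\supsetneq\cdots$. We may assume that $A$ is a summand of $F$.

Let $I$ consist of the morphisms of $\mathcal I$ and three further symbols $0,1,\infty$. For $P$ in $\cR$, put $|P|=\bigoplus_{x\in\mathcal I}P(x)$. Each $i\neq\infty$ acts on $|P|$: morphisms act on their source and by zero elsewhere, while $0$ and $1$ act as scalars. Set
\[
V=|P|\oplus|P|,\qquad V_\infty=0\oplus|P|,\qquad V_i=\{(p,ip)\mid p\in|P|\}\quad(i\neq\infty).
\]
Each $V_i$ is naturally isomorphic to $|P|$ and has a complement isomorphic to $|P|$.

Choose an infinite cardinal $\mu=\mu^{\aleph_0}$ at least as large as $F$ and $I$, and put $\lambda=\mu^+$. Choose disjoint stationary sets $\Lambda_i\subseteq\lambda$, for $i\in I$, of ordinals of cofinality $\omega$ \cite[Ch.~8]{Je}. Call a subset of $\lambda$ \textbf{$i$-thin} if it has finitely many limit points, all of them in $\Lambda_i$. Such a set is countable, and it meets any $j$-thin set with $j\neq i$ in a finite set. Let $N=F^{(\lambda)}$, and let $N_i\subseteq F^\lambda$ consist of the families with $i$-thin support. Define $\Phi P$ as the pushout of
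\[
\textstyle\bigoplus_iN_i\otimes V_i\longleftarrow\bigoplus_iN\otimes V_i\longrightarrow N\otimes V.
\]
The functor $\Phi$ preserves colimits, since these three functors of $P$ do.
\end{con}

If $P$ is a lattice and $\cB$ is a basis of $V$, we view the elements of $F^\lambda\otimes V$ as $\lambda\times\cB$ matrices over $F$ with finitely many non-zero columns.

\begin{lem}\label{lem:matrix}
For a lattice $P$, the natural map $\Phi P\to F^\lambda\otimes V$ is injective. Every $z$ in $\Phi P$ has countably many non-zero entries, and the following hold.
\begin{itemize}
\item[(a)] $z$ lies in $\varphi_n(\Phi P)$ if and only if all its entries lie in $\varphi_n(F)$.
\item[(b)] For $\delta\in\Lambda_i$ there is $\beta<\delta$ such that the restriction of $z$ to the rows in $[\beta',\beta'')$ lies in $N\otimes V_i$ whenever $\beta\leqslant\beta'\leqslant\beta''<\delta$.
\end{itemize}
\end{lem}

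\begin{proof}
The map is injective on $N\otimes V$. Modulo this submodule it becomes $\bigoplus_i(N_i/N)\otimes V_i\to(F^\lambda/N)\otimes V$. This is injective because the submodules $N_i/N$ are independent, $V$ is free and each $V_i$ is a summand.

Write $z=z'+\sum_jz_j$ as a finite sum, with $z'\in N\otimes V$ and $z_j\in N_j\otimes V_j$. The non-zero rows of $z_j$ form a $j$-thin set $S_j$, which gives countability.

(a): Let $S$ be a finite set containing the non-zero rows of $z'$ and the pairwise intersections of the $S_j$. Then $z$ lies in $(F^S\otimes V)\oplus\bigoplus_j(F^{S_j\setminus S}\otimes V_j)$. This is a submodule of $\Phi P$ and a summand of $F^\lambda\otimes V$, where $\varphi_n$ is computed entrywise.

(b): The non-zero rows of $z'$ and of the $z_j$ with $j\neq i$ do not accumulate at $\delta$. Take $\beta<\delta$ above all those that lie below $\delta$, and above the limit points of $S_i$ that lie below $\delta$.
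\end{proof}

For a matrix $z$, let $\supp_n(z)$ be the set of positions whose entry is not in $\varphi_{n+1}(F)$.

\begin{lem}\label{lem:chase}
Let $P$ be a lattice, let $\cB$ be a basis of $V$ containing a basis $\cB_i$ of $V_i$, and let $g\colon N_i\to\Phi P$ be $A$-linear. There are $m<\omega$, $\beta<\lambda$ and a finite set $J\subseteq\cB$ such that, for all $n\geqslant m$ and all $x\in\varphi_n(N)$ vanishing below $\beta$:
\begin{itemize}
\item[(1)] $\supp_n(gx)\subseteq\lambda\times J$;
\item[(2)] the part of $\supp_n(gx)$ in the rows $\geqslant\beta$ is a finite subset of $\lambda\times\cB_i$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose not, and choose a counterexample $(n,x)$ for each triple $(m,\beta,J)$. Let $\cB(\beta)$ be the set of columns that are non-zero in some element of $g(F^{(\beta)})$. It has at most $\mu$ elements. As $\lambda$ is regular and $\Lambda_i$ is stationary, there is $\delta\in\Lambda_i$ with the following property: whenever $\beta<\delta$ and $J\subseteq\cB(\beta)$, the non-zero rows of the chosen $x$ and of $gx$ are bounded below $\delta$.

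We can therefore construct recursively an increasing sequence $(\beta_k)$ with supremum $\delta$, integers $n_0<n_1<\cdots$ and elements $x_k$ as follows. Let $J_k$ be the set of columns that are non-zero in some $gx_l$ with $l<k$. Let $(n_k,x_k)$ be the counterexample chosen for $(n_{k-1}+1,\beta_k,J_k)$, where $n_{-1}=0$. Take $\beta_{k+1}$ above the non-zero rows of $x_k$ and $gx_k$.

The family $x=\sum_kx_k$ lies in $N_i$, and $\sum_{l>k}x_l$ lies in $\varphi_{n_k+1}(N_i)$. Moreover, $\sum_{l<k}gx_l$ vanishes outside $\beta_k\times J_k$. Hence $gx$ is non-zero at each position of $\supp_{n_k}(gx_k)$ outside $\beta_k\times J_k$.

If $x_k$ violates (1), then $gx$ has a non-zero column in $J_{k+1}\setminus J_k$. This can happen for only finitely many $k$. If $x_k$ violates (2), then the restriction of $gx$ to $[\beta_k,\beta_{k+1})$ is not in $N\otimes V_i$. By Lemma~\ref{lem:matrix}(b), this too happens for only finitely many $k$, a contradiction.
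\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
For a module $M$, consider the families $(z_{n,\xi})_{n<\omega,\,\xi<\lambda}$ with $z_{n,\xi}\in\varphi_n(M)$. Call a family \textbf{negligible} if, for all but finitely many $n$, the elements $z_{n,\xi}$ lie in at most $\mu$ cosets of $\varphi_{n+1}(M)$. Families modulo negligible ones define an additive functor $\Theta$ to abelian groups. Put $C=\Theta(N)$. Placing an element of $\varphi_n(F)\setminus\varphi_{n+1}(F)$ in the coordinate $\xi$ gives a family that is not negligible, so $C\neq0$.

For a lattice $P$, the map $C\otimes V\to\Theta(\Phi P)$ sending $[x_{n,\xi}]\otimes v$ to $[x_{n,\xi}\otimes v]$ is injective. To see this, project to the columns and use that $\varphi_n(N)=N\cap\varphi_n(F^\lambda)$.

Let $h\colon\Phi P\to\Phi P'$ be $A$-linear, with $P$ and $P'$ lattices. We claim that $\Theta(h)$ maps $C\otimes V_i$ into $C\otimes V'_i$. Take $v\in V_i$ and $[x_{n,\xi}]\in C$, and apply Lemma~\ref{lem:chase} to $g=h(-\otimes v)\colon N_i\to\Phi P'$. After subtracting a negligible family, we may assume that every $x_{n,\xi}$ vanishes below $\beta$, and is zero for $n<m$. Let $y_{n,\xi}$ agree with $gx_{n,\xi}$ at the finitely many positions in (2) and be zero elsewhere. All these matrices have their non-zero columns in the finite set $J\cap\cB_i$, so $[y_{n,\xi}]$ lies in $C\otimes V'_i$. The set $\supp_n(gx_{n,\xi}-y_{n,\xi})$ is a countable subset of $\beta\times J$. By Lemma~\ref{lem:matrix}(a), these differences lie in at most $\mu^{\aleph_0}=\mu$ cosets of $\varphi_{n+1}(\Phi P')$. This proves the claim.

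The cases $i=0,\infty,1$ show that $\Theta(h)$ restricts on $C\otimes V$ to $\overline h\oplus\overline h$, for a unique additive map $\overline h\colon C\otimes|P|\to C\otimes|P'|$. The remaining cases say that $\overline h$ commutes with the morphisms of $\mathcal I$, so it is a morphism in $\cR$. The required identities follow since $\Theta$ is an additive functor. Finally, a single matrix position gives a summand $F$ of $\Phi P$ when $P\neq0$.
\end{proof}

\section{A projective class without a model structure}\label{sec:counter}

\begin{thm}\label{thm:counter}
Assume that \textup{WVP} fails and that $A$ is not left pure semisimple. There is a precovering class $\theta=\Add\theta$ of $A$-modules, containing $A$, such that $\Ac(\theta)$ is not preenveloping in $\Ch(A)$.
\end{thm}

We keep these hypotheses until the theorem is proved. We first find ``lower'' and ``upper'' structures such that no set-sized object fits between them. The class $\theta$ will force a preenvelope of a fixed complex to receive all the lower structures and to map to all the upper ones.

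\subsection{A gap among presheaves}
A \textbf{structure} is a set with three binary relations, and homomorphisms are the maps preserving them. Let $\mathcal D$ be the small category of structures on subsets of $\omega$, and let $o$ be the empty structure. Presheaves are taken on $\mathcal D$. A presheaf of sets $Y$ is \textbf{reduced} if $Y(o)$ is a point. An example is $\widehat L=\Hom(-,L)$, for any structure $L$. For an abelian group $C$ we write $C[Y]=C\otimes\Z[Y]$.

\begin{lem}\label{lem:gap}
There are structures $L_\alpha$ and $U_\alpha$, indexed by the ordinals, with the following properties.
\begin{itemize}
\item[(a)] $L_0$ is empty, $L_\beta\subseteq L_\alpha$ for $\beta\leqslant\alpha$, and there is a homomorphism $L_\beta\to U_\alpha$ for all $\alpha$ and $\beta$.
\item[(b)] For every presheaf of abelian groups $Z$ there is an $\alpha$ such that, for every abelian group $C$, each composite $\Z[\widehat L_\alpha]\to Z\to C[\widehat U_\alpha]$ vanishes at $o$.
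\end{itemize}
\end{lem}

\begin{proof}
Take graphs as in \eqref{eq:graphs}; they are necessarily non-empty. Let $\Delta_\gamma=\Gamma_\gamma\sqcup\gamma$ carry the edge relation of $\Gamma_\gamma$, the strict order of $\gamma$, and the full relation. Let $\Delta'_\alpha=\Gamma_\alpha\sqcup\{\infty\}$ carry the edge relation, the relation $\{(\infty,\infty)\}$, and the full relation. There is a homomorphism $\Delta_\gamma\to\Delta'_\alpha$ exactly when $\gamma\geqslant\alpha$, since only isolated vertices of $\Gamma_\gamma$ can be sent to $\infty$. Put
\[
L_\alpha=\textstyle\coprod_{\gamma<\alpha}\Delta_\gamma\qquad\text{and}\qquad U_\alpha=L_\alpha\sqcup\Delta'_\alpha.
\]
Then (a) holds. For $\gamma<\alpha$, a homomorphism $\Delta_\gamma\to U_\alpha$ lands in a single summand, by the third relation. This summand is not $\Delta'_\alpha$, so by the second relation the homomorphism is injective on $\gamma$.

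(b): Let $\kappa$ be an infinite cardinal bounding the total number of elements of $Z$, and put $\alpha=\kappa^++1$. Suppose that a composite $f$ is non-zero at $o$. The image of each element of $Z$ is a finite combination of homomorphisms from a countable structure to $U_\alpha$. All the homomorphisms occurring in this way take values in one subset $U'$ with at most $\kappa$ elements.

We now argue with countable substructures, as in \cite{Prz}. For each countable $S\subseteq L_\alpha$, evaluating $f$ on the inclusion of $S$ gives an element $f_S$ of $C[\Hom(S,U_\alpha)]$, and these elements are compatible with restriction. The size of the support of $f_S$ is positive and non-decreasing in $S$. It attains a maximum at some $S_0$, because a countable union of countable sets is countable. For $S_0\subseteq S\subseteq S'$, restriction is then a bijection from the support of $f_{S'}$ to that of $f_S$. So any element of the support of $f_{S_0}$ extends to a homomorphism $L_\alpha\to U_\alpha$ with values in $U'$. This contradicts injectivity on $\kappa^+\subseteq\Delta_{\kappa^+}$.
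\end{proof}

\subsection{Weighted complexes}
A \textbf{filtered complex} is a complex $N$ of abelian groups with a decreasing chain of subcomplexes $N_{\geqslant\alpha}$, indexed by the ordinals, with $N_{\geqslant0}=N$. A \textbf{weighted complex} is a complex $(E,\eps)$ of free abelian groups with a homogeneous basis and an ordinal weight $w(b)$ for each basis element $b$, such that the basis elements of weight at least $\alpha$ span a subcomplex for each $\alpha$. We write $[E,N]$ for the subcomplex of the Hom-complex formed by the maps sending each $b$ into $N_{\geqslant w(b)}$.

\begin{con}
We define an increasing chain of weighted complexes $M_\delta$, with weights less than $\delta$, and compatible chain maps $a\colon M_\delta\to\Z$. Put $M_0=0$ and take unions at limit ordinals. Let $M_{\delta+1}$ be the mapping cylinder of $a$. Explicitly, add a cycle $m_\delta$ of degree $0$ and weight $\delta$ and, for each basis element $b$ of $M_\delta$, a new element $sb$ of weight $w(b)$, with
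\[
\eps(sb)=b-a(b)m_\delta-s(\eps b),\qquad a(sb)=0,\qquad a(m_\delta)=1.
\]
Then $M_{\delta+1}$ deformation retracts onto $\Z m_\delta$ by the weight-preserving homotopy $b\mapsto sb$. In particular, $a\colon M_\delta\to\Z$ is a quasi-isomorphism for all $\delta\geqslant1$. For such $\delta$, the weighted complex $E_\delta=M_{\delta+1}/M_\delta$ is acyclic, and is thus a projective object of the abelian category $\Ch(\Z)$.
\end{con}

\begin{lem}\label{lem:weights}
Let $N$ be a filtered complex and $\beta$ an ordinal. Then $[E_\delta,N]$ is acyclic for all $\delta>\beta$ if and only if the inclusion $N_{\geqslant\delta}\subseteq N_{\geqslant\beta}$ is a quasi-isomorphism for all $\delta>\beta$.
\end{lem}

\begin{proof}
The complexes $[M_\gamma,N]$ form a continuous tower of surjections with kernels $[E_\gamma,N]$. Let $\delta>\beta$ and suppose that $[E_\gamma,N]$ is acyclic for $\beta<\gamma<\delta$. The inclusion is the composite
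\[
N_{\geqslant\delta}\xrightarrow{\,a^*\,}[M_{\delta+1},N]\longrightarrow[M_\delta,N]\longrightarrow[M_{\beta+1},N]\longrightarrow N_{\geqslant\beta},
\]
where the last map evaluates at $m_\beta$. The first and last maps are homotopy equivalences. The third is a quasi-isomorphism, since surjective quasi-isomorphisms are characterised by a right lifting property and so are stable under limits of continuous towers. Hence the inclusion is a quasi-isomorphism exactly when $[E_\delta,N]$ is acyclic. Both implications follow by induction on $\delta$.
\end{proof}

\subsection{The precovering class}
From now on, an object of $\cR$ is a presheaf $P$ of $\Z$-graded abelian groups together with a differential $\eps$ of degree $1$ on the single value $P(o)$. Morphisms preserve degrees and commute with $\eps$. Elements are always homogeneous of a specified degree. For $p\in P(o)$, let $P_p$ be the reduced presheaf of those elements of the same degree that restrict to $p$ at $o$.

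Given a complex $E$ of abelian groups, elements $x_t\in E$ and reduced presheaves $Y_t$, we can \textbf{attach} each $Y_t$ at $x_t$. The resulting object of $\cR$ has value $E$ at $o$ and value $\bigoplus_t\Z[Y_t(D)]$ at $D\neq o$. The elements of $Y_t(D)$ have the degree of $x_t$ and restrict to $x_t$. A morphism from this object to $P$ is a chain map $f\colon E\to P(o)$ together with morphisms $Y_t\to P_{f(x_t)}$.

By the \textbf{disc} on $b$ we mean the complex with basis $b,\eps b$. Attaching $\widehat D$ at the generator $b$ of a disc gives an object representing evaluation at $D$ in the degree of $b$. So $\cR$ is a functor category as in Section~\ref{sec:embedding}, and its representable objects are lattices. We shall use three more kinds of lattices.
\begin{itemize}
\item $D_j(Y)$ is the disc on an element $b$ of degree $j$, with one copy of $Y$ attached at $b$ and another at $\eps b$.
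\item $O_j(Y)$ is the zero complex with $Y$ attached in degree $j$.
\item $\mathsf T(E)$, for a weighted complex $E$, is $E$ with $\widehat L_{w(b)}$ attached at each basis element $b$.
\end{itemize}
Let $Y^+$ be obtained by adding a point $+$ to $Y(D)$ for each $D\neq o$. The map $y\mapsto[y]-[+]$ into the first copy makes $O_j(Y)$ a summand of $D_j(Y^+)$.

For $P$ in $\cR$, define
\[
\bD P=\textstyle\bigoplus_{p\in P(o)}D_{\deg p}(P_p\times P_{\eps p}),
\]
and let $b_p$ generate the disc indexed by $p$. The natural morphism $\pi\colon\bD P\to P$ sends $b_p$ to $p$ and is given on the two attached copies by the two projections. Every morphism $D_j(Y)\to P$ factors through $\pi$, and hence so does every morphism $O_j(Y)\to P$.

We filter $P(o)$ by declaring that $p\in P(o)_{\geqslant\alpha}$ if there is a morphism $\widehat L_\alpha\to P_p\times P_{\eps p}$. These are subcomplexes, and morphisms of $\cR$ preserve them. In $\mathsf T(E)$, each basis element $b$ has filtration at least $w(b)$. Evaluation at $o$ therefore gives an exact sequence, natural in $P$,
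\begin{equation}\label{eq:ses}
0\to\textstyle\prod_b\Hom_\cR(O_{\deg b}(\widehat L_{w(b)}),P)\to\Hom_\cR(\mathsf T(E),P)\to Z^0[E,P(o)]\to0.
\end{equation}
Let $\cS$ be the class of all $D_j(Y)$ and all $\mathsf T(\Sigma^jE_\delta)$, for $j\in\Z$, $Y$ reduced and $\delta\geqslant1$.

\begin{lem}\label{lem:precover}
The class $\Add\cS$ is precovering in $\cR$.
\end{lem}

\begin{proof}
As $P(o)$ is a set, its filtration is constant from some ordinal $\beta$ on. Let $E=\Sigma^jE_\delta$ with $\delta>\beta$, and let $g\colon\mathsf T(E)\to P$ be a morphism. By Lemma~\ref{lem:weights}, the value of $g$ at $o$ is $\eps h+h\eps$ for some $h$ in $[E,P(o)]$. Sending each basis element $x$ to $b_{h(x)}$ lifts $h$ to an element $h'$ of $[E,\bD P(o)]$. By \eqref{eq:ses}, $\eps h'+h'\eps$ is the value at $o$ of a morphism $g'\colon\mathsf T(E)\to\bD P$. The difference $g-\pi g'$ factors through a coproduct of objects $O_k(Y)$. Hence $g$ factors through $\pi$.

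We get a precover by adding to $\pi$ the set of all morphisms $\mathsf T(\Sigma^jE_\delta)\to P$ with $1\leqslant\delta\leqslant\beta$.
\end{proof}

Let $K$ be the following complex in $\cR$. The object $K^i$ is the disc on an element $e_i$ of degree $-i$, with nothing attached, and $d(e_i)=(-1)^i\eps e_{i+1}$. The next lemma shows that an acyclic complex under $K$ receives all the lower structures.

\begin{lem}\label{lem:lower}
Let $\eta\colon K\to B$ be a chain map to an $\cS$-acyclic complex in $\cR$. For every $\alpha$ there are $v\in B^{-1}(o)$ and a morphism $\widehat L_\alpha\to(B^0)_p$, where $p=\eps\eta(e_0)+\eps dv$.
\end{lem}

\begin{proof}
We begin with an observation. Let $H$ be a double complex with commuting differentials $d$ and $d'$, and suppose that both $H$ and $\ker d'$ are exact for $d$. Then the product totalisation, with differential $\partial=d+(-1)^id'$ on the $i$-th column, is acyclic. Indeed, let $x=(x_i)$ be a cycle. Each $dx_i$ is killed by $d$ and $d'$, so it equals $dx'_i$ with $d'x'_i=0$. Write $x_i-x'_i=dy_{i-1}$. The components of the cycle $x-\partial y$ are killed by $d'$, and therefore also by $d$. They have the form $du_{i-1}$ with $d'u_{i-1}=0$, and so $x=\partial(y+u)$.

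By \eqref{eq:ses}, the complex $Z^0[E,B^\bullet(o)]$ is exact whenever $\mathsf T(E)$ lies in $\cS$. Taking for $E$ a disc with both weights equal to $\gamma$, we see that each $B^\bullet(o)_{\geqslant\gamma}$ is exact for $d$. Taking products, so is $H=[E_\delta,B^\bullet(o)]$ for $\delta\geqslant1$. Taking for $E$ the shifts of $E_\delta$, we see that the kernel of the second differential of $H$ is exact for $d$ as well.

Let $N$ be the product totalisation of $B^\bullet(o)$, filtered by the product totalisations of the $B^\bullet(o)_{\geqslant\gamma}$. The totalisation of $H$ is $[E_\delta,N]$, which is thus acyclic for all $\delta\geqslant1$. By Lemma~\ref{lem:weights}, the cycle $(\eta(e_i))_i$ is cohomologous to a cycle in $N_{\geqslant\alpha}$. The component of the latter in $B^0(o)_{\geqslant\alpha}$ has the form $\eta(e_0)+dv+\eps v'$. Its image under $\eps$ is $p$, and the assertion follows from the definition of the filtration.
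\end{proof}

\subsection{Acyclic complexes over the upper structures}
Apply Theorem~\ref{thm:embedding} to $\cR$, let $\Psi$ be the right adjoint of $\Phi$, and put
\[
\theta=\Add\Phi(\cS).
\]
This class contains $A$. It is precovering, since an $\Add\cS$-precover of $\Psi M$ is adjoint to a $\theta$-precover of $M$.

Fix an ordinal $\alpha$. Maps to $C[\widehat U_\alpha]$ will be morphisms of the underlying ungraded presheaves, and we identify $C[\widehat U_\alpha](o)$ with $C$. Define $\psi^i_K\colon C\otimes K^i\to C[\widehat U_\alpha]$ by $c\otimes e_i\mapsto0$ and $c\otimes\eps e_i\mapsto s_ic$, where $s_0=1$ and $s_{i+1}=(-1)^is_i$. Then $\psi_K^{i+1}(1\otimes d)=\psi_K^i\eps$.

\begin{lem}\label{lem:upper}
There are lattices $P^i$, a $\theta$-acyclic complex $W$ with terms $W^i=\Phi(K^i\oplus P^i)$ which contains $\Phi K$ as a subcomplex, and maps $\psi^i\colon C\otimes(K^i\oplus P^i)\to C[\widehat U_\alpha]$ extending $\psi^i_K$, such that $\psi^{i+1}\overline{d^i}=\psi^i\eps$ at $o$.
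\end{lem}

\begin{proof}
\emph{Step 1: a functorial approximation.} For $X$ in $\cR$, let $\bP X$ be obtained from $\bD X$ by attaching in addition $X_{\pi(x)}\times\widehat U_\alpha$ at every element $x$ of $\bD X(o)$. The first projections extend $\pi$ to a natural morphism $\pi\colon\bP X\to X$. The non-additive functor $\bP$ takes values in lattices. It preserves directed colimits, being built from finite limits of sets, disjoint unions and free abelian groups.

Every morphism $g$ from an object of $\cS$ to $X$ lifts to $\bP X$. We know this for $D_j(Y)$. For $\mathsf T(E)$, the chain map at $o$ lifts since $E$ is projective. The maps $\widehat L_{w(b)}\to X_{g(b)}$ then lift because $L_{w(b)}$ maps to $U_\alpha$.

Given $\phi\colon C\otimes\bP X\to C[\widehat U_\alpha]$, define another such map $\phi^\sharp$ by
\begin{gather*}
\phi^\sharp(c\otimes b_p)=0,\qquad\phi^\sharp(c\otimes\eps b_p)=\phi(c\otimes b_p),\\
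\phi^\sharp(c\otimes y')=0,\qquad\phi^\sharp(c\otimes y'')=\phi(c\otimes y'),\qquad\phi^\sharp(c\otimes(z,u))=\phi^\sharp(c\otimes x)\cdot u.
\end{gather*}
Here $y'$ and $y''$ are the copies of the same element attached at $b_p$ and at $\eps b_p$, while $(z,u)$ is an element of $X_{\pi(x)}\times\widehat U_\alpha$ attached at $x$. These formulas respect restrictions and are natural in $X$. If $\phi\eps=0$, then $\phi^\sharp\eps=\phi$ at $o$.

\emph{Step 2: stages.} Suppose given objects $X^i$ of $\cR$, put $W^i=\Phi(K^i\oplus\bP X^i)$, and suppose given morphisms $j^i\colon X^i\to\Psi W^{i+1}$. Define $d^i\colon W^i\to W^{i+1}$ to be the differential of $\Phi K$ on the first summand and the adjoint of $j^i\pi$ on the second. A \textbf{stage} consists of such data, together with maps $\psi^i\colon C\otimes(K^i\oplus\bP X^i)\to C[\widehat U_\alpha]$, satisfying:
\begin{itemize}
\item[(1)] $\Psi(d^{i+1})j^i=0$, so that $W$ is a complex;
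\item[(2)] $\psi^i$ is $\psi^i_K$ on the first summand and $(\psi^{i+1}\overline{d^i})^\sharp$ on the second;
\item[(3)] $\psi^{i+1}\overline{d^i}=\psi^i\eps$ at $o$.
\end{itemize}
In (2), the operation $\sharp$ is applied to the restriction to the second summand. A morphism of stages is a family $f^i\colon X^i\to X'^i$ such that $j'f=\Psi(f_*)j$ and $\psi'\overline{f_*}=\psi$, where $f_*=\Phi(1\oplus\bP f)$. Then $f_*$ is a chain map.

The choice $X^i=0$ gives a stage, with $\psi^i$ zero on the second summand. The colimit of a chain of stages is a stage. Indeed, $\bP$, $\Phi$ and $C\otimes-$ preserve directed colimits, so we obtain induced maps $j$ and $\psi$, and (1)--(3) can be checked after composing with the colimit maps.

Every stage has a successor. Put $X'^i=\Psi Z^{i+1}W\subseteq\Psi W^{i+1}$. Let $f^i\colon X^i\to X'^i$ be induced by $j^i$, and let $j'$ be the restriction of $\Psi(f_*)$. Define $t^i\colon W'^i\to W^{i+1}$ to be the differential of $\Phi K$ on the first summand and the adjoint of $\bP X'^i\to X'^i\subseteq\Psi W^{i+1}$ on the second. Then
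\[
d'=f_*t,\qquad tf_*=d,\qquad dt=0,
\]
which gives (1). Define $\psi'^i$ by $\psi^i_K$ and $(\psi^{i+1}\overline{t^i})^\sharp$. Naturality of $\sharp$ and condition (2) for $\psi$ give $\psi'\overline{f_*}=\psi$. Hence $\psi'\overline{d'}=\psi\overline t$, which is (2) for $\psi'$. At $o$ we have $\psi\overline t\eps=\psi\eps\overline t=\psi\overline d\,\overline t=0$, so (3) follows from Step~1. Thus $f$ is a morphism to a new stage.

\emph{Step 3: convergence.} As a right adjoint between locally presentable categories, $\Psi$ preserves $\kappa$-directed colimits for some regular $\kappa$ \cite[Thm.~1.66]{AR}. Starting from zero and taking successors and colimits, build stages $X_\xi$ for $\xi\leqslant\kappa$. Then
\[
\Psi Z^{i+1}W_\kappa=\textstyle\varinjlim_{\xi<\kappa}\Psi Z^{i+1}W_\xi.
\]
On $X^i_{\xi+1}=\Psi Z^{i+1}W_\xi$, the morphism $j^i_\kappa\colon X^i_\kappa\to\Psi Z^{i+1}W_\kappa$ is the canonical map, so it is surjective. An element of its kernel is represented at some stage $\xi$ by an element killed by $j_\xi$, which becomes zero in $X_{\xi+1}$. So $j^i_\kappa$ is an isomorphism.

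A morphism $\Phi S\to Z^{i+1}W_\kappa$ with $S$ in $\cS$ therefore corresponds to a morphism $S\to X^i_\kappa$, which lifts to $\bP X^i_\kappa$ by Step~1. Applying $\Phi$ to the lift factors the given morphism through $d^i$. Hence $W=W_\kappa$ is $\theta$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $\Phi K\to\widetilde W$ is an $\Ac(\theta)$-preenvelope. The complex $B=\Psi\widetilde W$ is $\cS$-acyclic, and adjunction gives $\eta\colon K\to B$. Choose $\alpha$ by Lemma~\ref{lem:gap}(b) for the presheaf underlying $B^0$. Take $W$ and $\psi$ from Lemma~\ref{lem:upper} for this $\alpha$. The inclusion $\Phi K\to W$ extends to a chain map $g\colon\widetilde W\to W$.

Fix $c\neq0$ in $C$. For a lattice $P$, we define $\tau\colon\Psi\Phi P\to C\otimes P$ by the Yoneda lemma. If $R$ is representable, a morphism $R\to\Psi\Phi P$ is adjoint to some $h\colon\Phi R\to\Phi P$, and we send it to $\overline h(c\otimes-)\colon R\to C\otimes P$. By Theorem~\ref{thm:embedding}, $\tau\Psi(h')=\overline{h'}\tau$ for every $A$-linear map $h'$ between images of lattices, and $\tau$ composed with the unit is $c\otimes-$.

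Thus $\rho=\tau\Psi(g)$ is a chain map from $B$ to the complex with terms $C\otimes(K^i\oplus P^i)$ and differential $\overline d$, and $\rho\eta(e_0)=c\otimes e_0$. Take $v$ and $p$ from Lemma~\ref{lem:lower}. Then
\[
\psi^0\rho(p)=\psi^0_K(c\otimes\eps e_0)+\psi^0\eps\overline d\rho(v)=c+\psi^1\overline d\,\overline d\rho(v)=c\neq0.
\]
So the composite $\Z[\widehat L_\alpha]\to B^0\xrightarrow{\psi^0\rho}C[\widehat U_\alpha]$ does not vanish at $o$, contrary to the choice of $\alpha$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~C]
Theorem~B gives (iv)$\Rightarrow$(i), and (i) implies both (ii) and (iii). Suppose that (iv) fails, and take $\theta$ from Theorem~\ref{thm:counter}. By Proposition~\ref{prp:reduction}, $\cW(\theta)$ is not preenveloping. By Proposition~\ref{prp:Q}, the pair $(\cC(\theta),\cW(\theta))$ is then incomplete for every exact structure with enough projectives in which $\theta$ consists of projectives. The split structure is one of these, so (ii) fails.

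The short exact sequences that stay exact under $\Hom_A(T,-)$ for all $T$ in $\theta$ also form an exact structure \cite[Def.~4.15]{SV}. Since $A$ lies in $\theta$, every $\theta$-precover is a deflation. This structure therefore has enough projectives, and they are exactly the modules in $\theta$. So (iii) fails too.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~A]
The ring $\Z$ is not pure semisimple. Apply the implication (ii)$\Rightarrow$(iv) of Theorem~C with $\Bbbk=A=\Z$ and with $Q$ the shape of complexes, recalling that $\cW(\sT)=\cW_{\sG(\sT)}$.
\end{proof}

\begin{proof}[Proof of Corollary~D]
A projective class containing $A$ is a precovering class $\theta=\Add\theta$ containing $A$. In the relative model structure \cite[Def.~2.1]{CH}, a morphism $f$ is a fibration, respectively a weak equivalence, if $\Hom_A(T,f)$ is surjective, respectively a quasi-isomorphism, for all $T$ in $\theta$. These are the fibrations and weak equivalences that Theorem~B provides for the exact structure determined by $\theta$. So the model structure exists if $A$ is left pure semisimple or WVP holds.

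Conversely, if it exists, then factoring $X\to0$ as a cofibration followed by a trivial fibration gives an $\Ac(\theta)$-preenvelope of $X$. If neither condition holds, this is impossible for the class of Theorem~\ref{thm:counter}.
\end{proof}

\end{document}
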